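\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\FR}{FillRad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Wilhelm's filling radius inequality\\ in positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.~Wilhelm showed that the round sphere has the largest filling radius among closed manifolds of sectional curvature at least $1$. Assuming only $\Ric\geq n-1$, we prove the same inequality, with a remainder of optimal order, when the volume is almost maximal, and we prove it for every manifold up to an error $O(\sqrt{\log n/n})$.
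\end{abstract}

\section*{Introduction}

A closed Riemannian manifold $M$ embeds isometrically in $L^\infty(M)$ by $x\mapsto d(x,\cdot)$. Its filling radius, introduced by M.~Gromov \cite{G}, is the infimum of the numbers $r$ such that the fundamental class of $M$ vanishes in the $r$-neighbourhood of the image. The coefficients are $\mathbb Z$ if $M$ is orientable and $\mathbb Z/2$ otherwise. M.~Katz \cite{K} computed it for the unit sphere,
\[
\FR(\Sn)=\frac{\ell_n}{2},\qquad \ell_n=\arccos\Big(-\frac1{n+1}\Big),
\]
and F.~Wilhelm proved that this value is extremal.

\begin{theo}[Wilhelm, \cite{W}]
Let $M$ be a closed $n$-dimensional manifold of sectional curvature at least $1$. Then
\begin{equation}\label{wil}
\FR(M)\leq\FR(\Sn),
\end{equation}
with equality only if $M$ is isometric to $\Sn$.
\end{theo}

We are concerned with the question whether \eqref{wil} remains true under the hypothesis $\Ric\geq(n-1)g$. As far as we know, it is open in every dimension $n\geq3$. It lies between Wilhelm's theorem and Gromov's conjecture that a positive lower bound on the scalar curvature bounds the filling radius.

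Not all of Wilhelm's results survive this change of hypothesis. He also proved that $M$ is a topological sphere as soon as $\FR(M)>\pi/6$. For large $p$, the Einstein product $\mathbb S^p\times\mathbb S^p$ with $\Ric=(2p-1)g$ has filling radius greater than $\pi/6$ (Remark \ref{prod}).

Our main result establishes \eqref{wil}, with its equality case, on a whole Gromov--Hausdorff neighbourhood of the sphere. It also determines the order of the deficit.

\begin{theo}\label{A}
For every $n\geq2$ there are positive constants $\ep(n)$, $c(n)$, $C(n)$ with the following property. Let $(M^n,g)$ be closed and connected, with $\Ric\geq(n-1)g$ and $\vol M\geq(1-\ep(n))\vol\Sn$. Then
\[
c(n)\Big(1-\frac{\vol M}{\vol\Sn}\Big)\leq\FR(\Sn)-\FR(M)\leq C(n)\Big(1-\frac{\vol M}{\vol\Sn}\Big).
\]
In particular \eqref{wil} holds, with equality only if $M$ is isometric to $\Sn$.
\end{theo}

Our second result needs no pinching. Let $\bar d(M)$ be the mean distance between two points of $M$. It is at most $\pi/2$.

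\begin{theo}\label{B}
Let $(M^n,g)$ be closed and connected, with $n\geq 2$ and $\Ric\geq(n-1)g$. Put $b_n=4\sqrt{\log(n+2)/(n-1)}$. Then
\[
\FR(M)\leq\frac12\max\Big\{\frac\pi2+\frac1{n+1},\ \bar d(M)+b_n\Big\}.
\]
Consequently \eqref{wil} holds strictly whenever $\bar d(M)\leq\frac\pi2-b_n$, and
\[
\lim_{n\to\infty}\ \sup\{\FR(M^n):\ \Ric\geq(n-1)g\}=\frac\pi4 .
\]
\end{theo}

These theorems do not answer the question in full. They leave open the manifolds for which $\frac\pi2-\bar d(M)$ lies between a small dimensional constant and $b_n$ (Remark \ref{gap}). For these we obtain \eqref{wil} only up to the error $b_n/2$.

The best earlier bound that we know under the hypothesis $\Ric\geq(n-1)g$ is $\FR(M)\leq\pi/3$. It comes from Myers' theorem and the following inequality.

\begin{theo}[Katz, \cite{K}]
Every closed Riemannian manifold satisfies $\FR(M)\leq\frac13\diam M$.
\end{theo}

Near the sphere, the stability of the filling radius under Hausdorff approximations (see \cite{LMO}) shows that $\FR(M)-\FR(\Sn)$ is small, but does not give its sign. Wilhelm's theorem was extended to Alexandrov spaces by T.~Yokota \cite{Y}. Other estimates can be found in \cite{CG}.

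To prove Theorem \ref{A}, we find in $M$ an almost regular simplex whose edges are \emph{all} shorter than $\ell_n$. Toponogov's theorem is not available, and the Bishop--Gromov inequality shortens distances only on average. We therefore choose the simplex at random, and then move its vertices so as to share the average gain among the edges. All the errors made in this process must be small compared with the volume deficit. The first section collects the known tools. The second proves the required linear estimates and Theorem \ref{A}. The third proves Theorem \ref{B}.

\section{Preliminary results}

\begin{defi}
For $n\geq2$, let $\Mn$ be the class of closed connected $n$-dimensional Riemannian manifolds with $\Ric\geq(n-1)g$. For $M\in\Mn$, let $m$ be the Riemannian measure normalized to have mass $1$, and set
\[
\theta=\frac{\vol M}{\vol\Sn},\qquad \delta=\frac\pi2-\bar d(M)=\frac\pi2-\iint d\,dm\,dm .
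\]
\end{defi}

Unless another measure is indicated, integrals and $L^p$ norms refer to $m$ or $m\otimes m$. We write $\sigma$ for the normalized measure of $\Sn\subset\mathbb R^{n+1}$ and $V(t)$ for the $\sigma$-measure of a ball of radius $t$. The total variation of a measure is denoted by $\|\cdot\|$, and $\Delta=\operatorname{div}\nabla$.

The letters $c$ and $C$ stand for positive constants depending only on $n$. When we assume $\theta\geq1-\ep$, the number $\ep$ is small in terms of $n$, and $\tau$ stands for any positive function of $n$ and $\ep$ that tends to $0$ with $\ep$. All three may change from line to line.

\subsection{Katz's lemma and the distribution of distances}

Both upper bounds rest on the following criterion.

\begin{lem}[\cite{K}]\label{katz}
Let $Y\subset M$ be a finite set such that $\diam Y\leq R$ and $d(x,Y)\leq R$ for every $x\in M$. Then $\FR(M)\leq R/2$.
\end{lem}

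For $y\in M$ put
\[
\gamma_y=\cos d(y,\cdot),\quad a(y)=\int\gamma_y,\quad P_y(t)=m\{d(y,\cdot)\leq t\},\quad P(t)=\int P_y(t)\,dm(y).
\]

\begin{lem}\label{BG}
Let $M\in\Mn$. For all $y\in M$ and $t\in[0,\pi]$,
\begin{gather}
0\leq a(y)\leq2(1-\theta),\qquad \int a\leq\delta\leq\pi(1-\theta),\label{bg1}\\
P(t)-V(t)\geq\frac\delta\pi\min\{V(t),1-V(t)\}.\label{bg2}
\end{gather}
If $\delta=0$, then $M$ is isometric to $\Sn$.
\end{lem}

\begin{proof}
By the Bishop--Gromov inequality for spheres and Myers' theorem, $P_y=\Psi_y\circ V$, where $\Psi_y$ is concave on $[0,1]$, $\Psi_y(0)=0$ and $\Psi_y(1)=1$. Bishop's inequality gives $P_y\leq\min\{1,V/\theta\}$. Hence $0\leq P_y-V\leq1-\theta$, and \eqref{bg1} follows from
\[
a(y)=\int_0^\pi(P_y-V)\sin t\,dt,\qquad\delta=\int_0^\pi(P-V)\,dt .
\]
The difference $P-V$ is a nonnegative concave function of $V\in[0,1]$ whose maximum is at least $\delta/\pi$. This gives \eqref{bg2}. If $\delta=0$, then $P=V$, so $\diam M=\pi$ and Cheng's theorem \cite{Ch} applies.
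\end{proof}

\subsection{Heat kernel and eigenfunctions}

Let $H_t$ be the heat semigroup of $M\in\Mn$. For every finite signed measure $\mu$ and every bounded function $w$,
\begin{equation}\label{heat}
\|H_t\mu\|_{\infty}\leq C\|\mu\|\ \ (t\geq\tfrac14),\qquad
\|\nabla H_t\mu\|_{1}\leq\sqrt{\frac n{2t}}\,\|\mu\|,\qquad
\|\nabla H_tw\|_\infty\leq\frac{\|w\|_\infty}{\sqrt{2t}} .
\end{equation}
The first inequality is the Li--Yau upper bound \cite{LY} for the heat kernel $k_t$. The second follows by Cauchy--Schwarz from $\int|\nabla k_t|^2/k_t\leq n/(2t)$, which is the Li--Yau gradient estimate integrated against $k_t$. The third follows from the reverse Poincar\'e inequality \cite{BGL}, and it also holds on $M\times M$.

Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the positive eigenvalues of $-\Delta$. Recall that $\lambda_1\geq n$. Choose eigenfunctions $f_1,\dots,f_{n+1}$ for the first $n+1$ of them, pairwise orthogonal and with $\int f_i^2=\frac1{n+1}$, and put $f=(f_1,\dots,f_{n+1})$. The comparison of $\gamma_y$ with combinations of these functions was developed by P.~Petersen \cite{P}, E.~Aubry \cite{A} and J.~Bertrand \cite{B}, after the work of T.~Colding \cite{Co1,Co2}. We start from the following known qualitative facts.

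\begin{prop}\label{known}
Let $M\in\Mn$ satisfy $\theta\geq1-\ep$. Then:
\begin{enumerate}
\item[(i)] $\lambda_{n+1}\leq n+\tau$, $\lambda_{n+2}\geq n+1$ and $|f|+|\nabla f|\leq C$;
\item[(ii)] $|\cos d(x,y)-f(x)\cdot f(y)|\leq\tau$ for all $x,y\in M$;
\item[(iii)] $M$ is homeomorphic to $\Sn$, and $F=f/|f|:M\to\Sn$ has degree $\pm1$;
\item[(iv)] $\int|B(f,f)|\geq c|B|$ for every symmetric bilinear form $B$ on $\mathbb R^{n+1}$, where $|B|$ is the operator norm.
\end{enumerate}
\end{prop}

\begin{proof}
A sequence in $\Mn$ with $\theta\to1$ converges to $\Sn$ in the measured Gromov--Hausdorff sense \cite{Co1,CC1}. By \cite[Section 7]{CC3}, its eigenvalues converge to those of $\Sn$, and along a subsequence its eigenfunctions converge uniformly. The limit of $f$ is the restriction to $\Sn$ of an orthogonal map. This proves (ii) and the eigenvalue bounds. The bounds on $f$ and $\nabla f$ follow from \eqref{heat}.

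By (ii), $F$ is a continuous $\tau$-Hausdorff approximation. By \cite[Appendix 1]{CC1}, some homeomorphism $M\to\Sn$ is also a $\tau$-Hausdorff approximation. After composition with an isometry it is uniformly close to $F$, hence homotopic to $F$. This proves (iii); see also \cite{A}.

As $F$ is onto, $|B(F,F)|$ equals $|B|$ at some point. By (i), $|B(f,f)|\geq|B|/2$ on a ball of radius $c$ about that point. This ball has measure at least $V(c)$, which proves (iv).
\end{proof}

\section{Manifolds of almost maximal volume}

Throughout this section, $M\in\Mn$ satisfies $\theta\geq1-\ep$. By Lemma \ref{BG} we may assume $0<\delta\leq\pi\ep$. We put
\[
t_n=\cos\ell_n=-\frac1{n+1},\qquad u(x,y)=\cos d(x,y)-F(x)\cdot F(y),
\]
and we denote by $Q$ the matrix with entries $Q_{ij}=\langle\nabla f_i,\nabla f_j\rangle+f_if_j$. On the round sphere, $u=0$ and $Q=I$.

\subsection{Statement of the results}

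\begin{prop}\label{linear}
The following estimates hold.
\begin{enumerate}
\item[(a)] $1-\theta\leq C\delta$, $\|Q-I\|_1\leq C\delta$, and $\big||f|-1\big|\leq C\delta$ everywhere.
\item[(b)] There is a Borel map $G:\Sn\to M$ with $F\circ G=\mathrm{id}$ such that $\nu=G_*\sigma$ satisfies $\nu\leq Cm$ and $\|\nu-m\|\leq C\delta$.
\item[(c)] $u\leq C_0\delta$ everywhere, for some $C_0=C_0(n)\geq1$.
\item[(d)] For every $K\geq1$, the function $v=\max\{u/\delta,-K\}$ satisfies $\iint|\nabla v|^2\leq CK$.
\end{enumerate}
\end{prop}

\begin{theo}\label{simplex}
There are points $y_0,\dots,y_{n+1}$ of $M$ such that $d(y_i,y_j)\leq\ell_n-c\delta$ for all $i,j$, and such that every point of $M$ is within distance $\frac\pi2+\tau$ of one of them.
\end{theo}

\subsection{Proof of Proposition \ref{linear}}

We split $\gamma_y$ into its orthogonal projection on the span of the $f_i$ and a remainder:
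\[
\gamma_y=h(y)\cdot f+w_y,\qquad h(y)=(n+1)\int\gamma_yf .
\]
Proposition \ref{known} shows that $|h-f|\leq\tau$ and $|w_y|+|\nabla w_y|\leq C$. In particular, (iv) remains true with $h$ in place of $f$.

\subsubsection{The remainder}

\begin{lem}\label{rest}
For every $y\in M$ and $1\leq i\leq n+1$,
\[
(\lambda_i-n)|h_i(y)|\leq Ca(y),\qquad\|w_y\|_1+\|\nabla w_y\|_1\leq Ca(y),\qquad \sup_M w_y\leq Ca(y).
\]
\end{lem}

\begin{proof}
By Laplacian comparison, the distribution $\mu_y=(\Delta+n)\gamma_y$ is a nonnegative measure. Its mass is $na(y)$. Testing it against $f_i$ gives
\[
(n-\lambda_i)h_i(y)=(n+1)\int f_i\,d\mu_y,
\]
which is the first estimate. It follows that $(\Delta+n)w_y=\mu_y+\beta$, where $\beta=\sum_i(\lambda_i-n)h_i(y)f_i$ satisfies $|\beta|\leq Ca(y)$.

The function $H_{1/2}w_y$ is orthogonal to the $f_i$, and by \eqref{heat} its image under $\Delta+n$ is bounded by $Ca(y)$. The remaining eigenvalues of $-\Delta$, including $0$, are at distance at least $1$ from $n$. Hence $\|H_{1/2}w_y\|_2\leq Ca(y)$. Using \eqref{heat} again, we get
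\[
|H_1w_y|+|\nabla H_1w_y|\leq Ca(y).
\]
For $0<s<1$ we have
\[
e^{ns}H_sw_y=e^nH_1w_y-\int_s^1e^{nt}H_t(\mu_y+\beta)\,dt .
\]
The $W^{1,1}$ norm of the right side is at most $Ca(y)$, by the second inequality of \eqref{heat}. The right side is also at most $Ca(y)$ at every point, because $H_t\mu_y\geq0$. We conclude by letting $s\to0$.
\end{proof}

\subsubsection{The Jacobian of $F$}

Since $\int|h_i|\geq c$ and $\int a\leq\delta$, the first estimate of the lemma gives
\begin{equation}\label{eig}
0\leq\lambda_i-n\leq C\delta\qquad(1\leq i\leq n+1).
\end{equation}
Therefore $\int Q=I+O(\delta)$. Almost everywhere $|\nabla\gamma_y|^2+\gamma_y^2=1$, whereas
\[
Q(h(y),h(y))=|\nabla(\gamma_y-w_y)|^2+(\gamma_y-w_y)^2 .
\]
Lemma \ref{rest} thus gives $\int|Q_x(h(y),h(y))-1|\,dm(x)\leq Ca(y)$. In particular
\begin{equation}\label{hnorm}
\big||h(y)|^2-1\big|\leq C(a(y)+\delta).
\end{equation}
Combining the last two inequalities and integrating in $y$, we find
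\[
\iint|(Q_x-I)(h(y),h(y))|\,dm(y)\,dm(x)\leq C\delta .
\]
By (iv), applied to $h$, this yields $\|Q-I\|_1\leq C\delta$.

The matrix $Q-ff^T$ is the Gram matrix of $n+1$ vectors in a space of dimension $n$, so its determinant vanishes. Hence
\begin{equation}\label{fnorm}
\big|1-|f|^2\big|=|\det(I-ff^T)|\leq C|Q-I|.
\end{equation}
If $\Pi$ is the orthogonal projection onto $F^\perp$, then $dF\,dF^T=|f|^{-2}\Pi Q\Pi$. The Jacobian $J$ of $F$ therefore satisfies $J\leq1+C|Q-I|$.

Since $F$ is a continuous surjection between compact metric spaces, it has a Borel right inverse $G$. For a Borel set $E\subset M$, the area formula gives
\[
\nu(E)\leq\sigma(F(E))\leq\theta\int_EJ\,dm .
\]
Taking $E=M$ gives $1-\theta\leq C\delta$. Moreover $\nu\leq Jm\leq Cm$, and $\|\nu-m\|\leq2\int(J-1)_+\leq C\delta$. This proves (b) and the first two assertions of (a).

\subsubsection{Pointwise estimates and truncation}

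By \eqref{bg1} we now know that $a(y)\leq C\delta$ for \emph{every} $y$. Fix $y$. The function $x\mapsto w_x(y)$ is at most $C\delta$, by Lemma \ref{rest}. Its integral is $a(y)-f(y)\cdot\int h$, which is $O(\delta)$ because $\int h=(n+1)\int af$. So its $L^1$ norm is at most $C\delta$.

The symmetry of the distance gives
\[
f(x)\cdot h(y)-h(x)\cdot f(y)=w_x(y)-w_y(x).
\]
Multiplying by $(n+1)f(x)$ and integrating in $x$, we obtain
\[
|h(y)-Sf(y)|\leq C\delta,\qquad S_{ij}=(n+1)^2\iint f_i(x)f_j(z)\cos d(x,z).
\]
The matrix $S$ is symmetric and $|S-I|\leq\tau$. By \eqref{hnorm} and \eqref{fnorm}, $\int|(S^2-I)(f,f)|\leq C\delta$. Then (iv) gives $|S^2-I|\leq C\delta$, and so $|S-I|\leq C\delta$. Thus $|h-f|\leq C\delta$ everywhere. Together with \eqref{hnorm}, this completes the proof of (a).

Put $r_y=\gamma_y-f(y)\cdot f$. It differs from $w_y$ by $O(\delta)$, so $r_y\leq C\delta$ and $\|r_y\|_1\leq C\delta$. We have
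\begin{equation}\label{ur}
u(x,y)=r_y(x)+\big(|f(x)||f(y)|-1\big)\,F(x)\cdot F(y),
\end{equation}
and the last term is $O(\delta)$. This proves (c).

The measure
\[
\Delta r_y=\mu_y-nr_y+\sum_i(\lambda_i-n)f_i(y)f_i
\]
has total variation at most $C\delta$. As is usual for equations with measure data, we test it against a truncation, namely $\max\{r_y,-K'\delta\}$ with $K'\geq1$. This gives
\[
\int_{\{r_y>-K'\delta\}}|\nabla r_y|^2\leq CK'\delta^2 .
\]
Similarly, $\Delta|f|^2=2\tr Q-2\sum_i(1+\lambda_i)f_i^2$ has $L^1$ norm at most $C\delta$, by (a) and \eqref{eig}. Testing it against $|f|^2-1$ gives $\int\big|\nabla|f|^2\big|^2\leq C\delta^2$.

The set $\{u(\cdot,y)>-K\delta\}$ is contained in $\{r_y>-(K+C)\delta\}$. Hence \eqref{ur} yields $\int|\nabla_xv(x,y)|^2\,dm(x)\leq CK$ for every $y$. Since $v$ is symmetric, (d) follows. \qed

\subsection{Proof of Theorem \ref{simplex}}

Let $p_0,\dots,p_{n+1}\in\Sn$ be the vertices of a regular simplex, so that $p_i\cdot p_j=t_n$ for $i\neq j$ and $\sum p_i=0$. Let $N=\binom{n+2}2$ be its number of edges. From now on
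\[
K=NC_0+2,\qquad v=\max\{u/\delta,-K\},\qquad\phi(\xi,\eta)=v(G\xi,G\eta).
\]
Thus $-K\leq v\leq C_0$, and
\begin{equation}\label{trunc}
\cos d(x,y)\leq F(x)\cdot F(y)+\delta v(x,y),\quad\text{with equality if }v(x,y)>-K .
\end{equation}

\subsubsection{The function $\phi$ is almost constant at scale $\delta$}

For $L>0$ let $\Sigma_L=\{(\xi,\eta)\in\Sn\times\Sn:|\xi\cdot\eta-t_n|\leq L\delta\}$.

\begin{lem}\label{trace}
Let $L$ be a constant depending only on $n$. There is a symmetric Borel function $\psi:\Sn\times\Sn\to[-K,C_0]$ such that
\begin{gather}
\frac1\delta\int_{\Sigma_L}|\phi-\psi|\,d\sigma\,d\sigma\leq\tau,\label{t1}\\
|\psi(\xi,\eta)-\psi(\xi',\eta')|\leq\tau\quad\text{whenever }|\xi-\xi'|\leq L\delta\text{ and }|\eta-\eta'|\leq L\delta.\label{t2}
\end{gather}
\end{lem}

\begin{proof}
By Proposition \ref{known} (ii), there is $s=s(n,\ep)>0$, tending to $0$ with $\ep$, such that $|\xi-\xi'|\leq L\delta$ implies $d(G\xi,G\xi')\leq s$. Let $\tilde v$ be the image of $v$ under the heat semigroup of $M\times M$ at time $s$, and put $\psi(\xi,\eta)=\tilde v(G\xi,G\eta)$. Since $|\nabla\tilde v|\leq C/\sqrt s$, we have \eqref{t2}.

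Put $w=v-\tilde v$. By Proposition \ref{linear} (d) and the spectral theorem,
\[
|w|\leq C,\qquad\|\nabla w\|_2\leq C,\qquad\|w\|_2\leq C\sqrt s .
\]
Fix $\eta\in\Sn$, and let $b=f\cdot\eta$ and $W=w(\cdot,G\eta)$. We have $|b-F\cdot\eta|\leq C\delta$. So, for a suitable $L'=L'(n)$, the set $E_\eta=\{|b-t_n|<L'\delta\}$ contains $G\xi$ whenever $(\xi,\eta)\in\Sigma_L$. On $E_\eta$,
\[
|\nabla b|^2=Q(\eta,\eta)-b^2\geq\tfrac12-|Q-I| .
\]
Let $\chi(t)$ be the truncation of $(t-t_n)/\delta$ to the interval $[-L',L']$. Apply the divergence theorem to $W^2\chi(b)\nabla b$. Since $|\nabla b|+|\Delta b|\leq C$, we obtain
\[
\frac1\delta\int_{E_\eta}W^2\leq C\int\big(|W||\nabla W|+W^2\big)+\frac C\delta\int_{E_\eta}|Q-I| .
\]
We integrate this inequality with respect to $d\sigma(\eta)$. As $\nu\leq Cm$, the first term on the right contributes at most $C\sqrt s$. For each $x$, the set of $\eta$ such that $x\in E_\eta$ has measure at most $C\delta$, so the second term contributes at most $C\|Q-I\|_1\leq C\delta$. Using $\nu\leq Cm$ also on the left, we get
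\[
\frac1\delta\int_{\Sigma_L}(\phi-\psi)^2\,d\sigma\,d\sigma\leq C(\sqrt s+\delta).
\]
The measure of $\Sigma_L$ is at most $C\delta$, so \eqref{t1} follows by Cauchy--Schwarz.
\end{proof}

The value of $L$ is dictated by the next lemma. It expresses the classical fact that the only equilibrium stresses of the regular simplex are the constant ones.

\begin{lem}\label{stress}
Let $(z_{ij})_{i<j}$ be real numbers with sum zero. There are vectors $\zeta_i\perp p_i$ such that
\[
\zeta_i\cdot p_j+\zeta_j\cdot p_i=z_{ij}\quad(i<j),\qquad|\zeta_i|\leq C_1\max|z_{jk}|,
\]
where $C_1=C_1(n)\geq1$.
\end{lem}

\begin{proof}
Let $(\alpha_{ij})$, extended symmetrically, be orthogonal to the image of the linear map $\zeta\mapsto(\zeta_i\cdot p_j+\zeta_j\cdot p_i)$. Then $\sum_{j\neq i}\alpha_{ij}p_j$ is a multiple of $p_i$ for every $i$. Up to a factor, the only linear relation among the $p_j$ is $\sum p_j=0$. So $\alpha_{ij}$ does not depend on $j$, and by symmetry it is constant. The image therefore contains the hyperplane $\sum z_{ij}=0$, and we fix a linear right inverse on this hyperplane.
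\end{proof}

We put $R=2KC_1+1$ and take the function $\psi$ given by Lemma \ref{trace} for $L=2R$.

\subsubsection{The edges of a random simplex are shortened on average}

Let $dA$ be the Haar probability measure of $O(n+1)$, and put $\omega_{ij}(A)=\psi(Ap_i,Ap_j)$ for $i\neq j$. All these functions have the same mean, which we call $\omega^*$.

\begin{lem}\label{mean}
We have $\omega^*\geq c_0$ for some $c_0=c_0(n)\in(0,1)$.
\end{lem}

\begin{proof}
Write $T(x,y)=F(x)\cdot F(y)$ and $D=\ind_{\{T+\delta v\geq t_n\}}-\ind_{\{T\geq t_n\}}$. By \eqref{bg2} and \eqref{trunc},
\[
V(\ell_n)+c\delta\leq P(\ell_n)\leq(m\otimes m)\{T\geq t_n\}+\iint D\,dm\,dm .
\]
Write $m=\nu+\rho$, where $\rho$ has total mass zero and $\|\rho\|\leq C\delta$. Since $F_*\nu=\sigma$, every section of $\{T\geq t_n\}$ has $\nu$-measure exactly $V(\ell_n)$. The terms linear in $\rho$ therefore vanish, and
\[
(m\otimes m)\{T\geq t_n\}=V(\ell_n)+O(\delta^2).
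\]
The function $D$ vanishes outside $\{|T-t_n|\leq K\delta\}$, and the sections of this set have $\nu$-measure at most $C\delta$. Replacing $m$ by $\nu$ in the integral of $D$ thus costs only $O(\delta^2)$. We conclude that
\begin{equation}\label{D}
\iint D\,d\nu\,d\nu\geq c\delta .
\end{equation}

Let $q$ be the density of the law of $\xi\cdot\eta$ under $\sigma\otimes\sigma$. It is smooth and positive near $t_n$. For $|z|\leq K$, let $\eta_z$ be the point near $p_1$ on the great circle through $p_0$ and $p_1$ such that $p_0\cdot\eta_z=t_n+\delta z$. Then $|\eta_z-p_1|\leq L\delta$. With $\Phi(A,z)=\phi(Ap_0,A\eta_z)$, we have
\[
\frac1\delta\iint D\,d\nu\,d\nu=\int_{-K}^K\int\big(\ind_{\{z+\Phi(A,z)\geq0\}}-\ind_{\{z\geq0\}}\big)\,q(t_n+\delta z)\,dA\,dz .
\]
Lemma \ref{trace} gives $\iint|\Phi(A,z)-\omega_{01}(A)|\,dA\,dz\leq\tau$. Replacing $\Phi$ by $\omega_{01}$ changes the first indicator only where $|\Phi-\omega_{01}|>\sqrt\tau$ or $|z+\omega_{01}|\leq\sqrt\tau$, that is, on a set of measure at most $3\sqrt\tau$. Finally,
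\[
\int_{-K}^K\big(\ind_{\{z+\omega\geq0\}}-\ind_{\{z\geq0\}}\big)\,dz=\omega\qquad\text{for }|\omega|\leq K .
\]
So \eqref{D} reads $q(t_n)\omega^*\geq c-\tau$, which proves the lemma.
\end{proof}

\subsubsection{Sharing the gain among the edges}

Put $\bar\omega(A)=\frac1N\sum_{i<j}\omega_{ij}(A)$ and
\[
\mathcal E(A)=\delta^{-2n}\sum_{i<j}\int_{B(Ap_i,R\delta)\times B(Ap_j,R\delta)}|\phi-\omega_{ij}(A)|\,d\sigma\,d\sigma .
\]
Consider the average over $A$ of the measure $\delta^{-2n}\sigma\otimes\sigma$ restricted to one of these products of balls. It is invariant under rotations and carried by $\Sigma_L$. Its image under $(\xi,\eta)\mapsto\xi\cdot\eta$ has density at most $C/\delta$, as one sees by fixing $A$ and $\xi$. Being invariant, it is therefore at most $(C/\delta)\,\sigma\otimes\sigma$. Lemma \ref{trace} now gives $\int\mathcal E\,dA\leq\tau$.

Since $\bar\omega\leq C_0$, Lemma \ref{mean} shows that the set $\{\bar\omega\geq c_0/2\}$ has measure at least $c_0/(2C_0)$. We may thus fix $A$ such that
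\[
\bar\omega\geq c_0/2,\qquad\mathcal E(A)\leq\tau .
\]
The numbers $\omega_{ij}$ are at most $C_0$ and have a positive sum. Hence $\omega_{ij}\geq-NC_0$ for all $i<j$.

Apply Lemma \ref{stress} to $z_{ij}=\bar\omega-\omega_{ij}$. We get vectors with $|\zeta_i|\leq2KC_1$, and the points $q_i=A\exp_{p_i}(\delta\zeta_i)$ satisfy
\[
q_i\cdot q_j=t_n+\delta(\bar\omega-\omega_{ij})+O(\delta^2).
\]
Let $\kappa=c_0/16$. Choose points $\xi_i$ independently and uniformly in the balls $B(q_i,\kappa\delta)$, which are contained in $B(Ap_i,R\delta)$. The expectation of $\sum_{i<j}|\phi(\xi_i,\xi_j)-\omega_{ij}|$ is at most $C\kappa^{-2n}\mathcal E(A)$. If $\ep$ is small, there is therefore a choice for which every term is at most $\kappa$. For this choice, put $y_i=G\xi_i$.

We have $v(y_i,y_j)\geq-NC_0-\kappa>-K$, so equality holds in \eqref{trunc}. For $i\neq j$ it gives
\[
\cos d(y_i,y_j)=\xi_i\cdot\xi_j+\delta\phi(\xi_i,\xi_j)\geq t_n+\delta(\bar\omega-3\kappa)-C\delta^2\geq t_n+\frac{c_0\delta}4 .
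\]
Hence $d(y_i,y_j)\leq\ell_n-c_0\delta/4$.

Finally, let $x\in M$. Since $\sum Ap_i=0$, there is an index $i$ with $F(x)\cdot Ap_i\geq0$. Then $F(x)\cdot F(y_i)\geq-R\delta$, and Proposition \ref{known} (ii) gives $d(x,y_i)\leq\frac\pi2+\tau$. \qed

\subsection{Proof of Theorem \ref{A}}

For small $\ep$ we have $\frac\pi2+\tau\leq\ell_n-c\delta$. Theorem \ref{simplex} and Lemma \ref{katz} then give $\FR(M)\leq\frac12(\ell_n-c\delta)$. Since $1-\theta\leq C\delta$, this is the first inequality. If equality holds in \eqref{wil}, then $\theta=1$, so $\delta=0$ and $M$ is isometric to $\Sn$.

For the second inequality we follow Katz's argument for the sphere \cite{K}. By Proposition \ref{linear} (c), there is $C$ such that
\[
d(x,y)\leq\ell_n-C\delta\quad\Longrightarrow\quad F(x)\cdot F(y)>t_n .
\]
Put $r=\frac12(\ell_n-C\delta)$, and let $U$ be the open $r$-neighbourhood of $M$ in $L^\infty(M)$. Define a continuous map $\tilde F:U\to\mathbb R^{n+1}$ by
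\[
\tilde F(z)=\int\big(r-\|z-d(x,\cdot)\|_\infty\big)_+F(x)\,dm(x).
\]
The weight has positive integral, and its support has diameter at most $2r$. Suppose that $\tilde F(z)=0$. By Carath\'eodory's theorem, $0$ is then a convex combination $\sum\alpha_i\xi_i$ of at most $n+2$ unit vectors whose mutual inner products exceed $t_n$. At least two of the $\alpha_i$ are positive, and $\sum\alpha_i^2\geq\frac1{n+2}$. Thus
\[
0=\Big|\sum\alpha_i\xi_i\Big|^2>\sum\alpha_i^2+t_n\Big(1-\sum\alpha_i^2\Big)\geq0,
\]
a contradiction.

So $\tilde F/|\tilde F|$ maps $U$ to $\Sn$. On $M$ we have $\tilde F\cdot F>0$, because $r<\pi/3$. The restriction of $\tilde F/|\tilde F|$ to $M$ is therefore homotopic to $F$ and has degree $\pm1$. It follows that the fundamental class of $M$ does not vanish in $U$, that is, $\FR(M)\geq r$. Since $\delta\leq\pi(1-\theta)$, the proof is complete. \qed

\begin{rem}\label{prod}
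Apply the same extension to each of the two projections of a product of two $p$-spheres of radius $\varrho$. It shows that the filling radius of this product is at least $\varrho\,\ell_p/2$. For the metric with $\Ric=(2p-1)g$ we have $\varrho^2=\frac{p-1}{2p-1}$, and the lower bound tends to $\pi/(4\sqrt2)>\pi/6$ as $p\to\infty$.
\end{rem}

\section{Manifolds of large dimension}

In this section we prove Theorem \ref{B}. We apply Lemma \ref{katz} to a set of independent random points, whose diameter is controlled by concentration of measure.

\begin{proof}[Proof of Theorem \ref{B}]
Let $s=\frac1{n+1}$, and let $Z$ be a maximal $s$-separated subset of $M$. Every ball of radius $s/2$ has measure at least $V(s/2)\geq(s/2\pi)^n$. Hence
\[
\#Z\leq(2\pi(n+1))^n\leq2^{n(n+3)} .
\]
Let $Y$ consist of $k=(n+2)^2$ independent points of law $m$. A ball of radius $\pi/2$ has measure at least $1/2$. So the probability that some point of $Z$ is at distance more than $\pi/2$ from $Y$ is at most $2^{n(n+3)-k}<\frac12$.

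The product $M\times M$ has Ricci curvature at least $n-1$, and $d$ is a $\sqrt2$-Lipschitz function on it. The Gaussian concentration inequality given by the Bakry--\'Emery criterion and Herbst's argument \cite{BGL} yields
\[
(m\otimes m)\{d>\bar d(M)+b_n\}\leq e^{-(n-1)b_n^2/4}=k^{-2}.
\]
There are fewer than $k^2/2$ pairs, so the probability that $\diam Y>\bar d(M)+b_n$ is less than $\frac12$.

Some $Y$ therefore has diameter at most $\bar d(M)+b_n$ and comes within $\frac\pi2+s$ of every point of $M$. Lemma \ref{katz} gives the inequality of the theorem.

Since $\ell_n=\frac\pi2+\arcsin s>\frac\pi2+s$, inequality \eqref{wil} holds strictly when $\bar d(M)\leq\frac\pi2-b_n$. In general $\bar d(M)\leq\frac\pi2$, and so
\[
\frac{\ell_n}2\leq\sup_{M\in\Mn}\FR(M)\leq\frac\pi4+\frac{b_n}2 .
\]
Both bounds tend to $\pi/4$.
\end{proof}

\begin{rem}\label{gap}
The hypothesis of Theorem \ref{A} is satisfied as soon as $\delta\leq\ep'(n)$, for a suitable $\ep'(n)>0$. Indeed, the function
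\[
y\longmapsto\frac\pi2-\int d(y,\cdot)=\int_0^\pi(P_y-V)\,dt
\]
is nonnegative and $1$-Lipschitz, and its mean is $\delta$. By the Bishop--Gromov inequality it is uniformly small when $\delta$ is small. Every point of $M$ is then at distance almost $\pi$ from some other point, and the volume is almost maximal by \cite{Co2}. Thus a counterexample to \eqref{wil} in $\Mn$, if there is one, must satisfy $\ep'(n)<\delta<b_n$.
\end{rem}

\end{document}
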